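# Compressed Indexing for Close Occurrences in Quadratic and Subcubic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study indexes for finding nearby occurrences of two patterns in a text of length $N$ given by a straight-line program of size $g$. Gawrychowski, Gourdel, Starikovskaya and Steiner [CPM 2023] showed how to report the consecutive occurrences at distance at most $b$ in near-optimal time and $\tilde O(g^5)$ space. They asked whether less space suffices, and what the complexity is for an arbitrary range $[a,b]$.

We show that $\tilde O(g^2)$ space suffices to find the closest occurrences and to list all pairs of occurrences in order of distance, in near-optimal time. This is optimal under the Set Disjointness conjecture. For reporting only the consecutive occurrences at distance at most $b$, we reduce the space to $\tilde O(\min\{g^{3-\varepsilon},gN\})$ for a constant $\varepsilon>0$. Under the $k$-Set Disjointness conjecture, arbitrary ranges are strictly harder. For consecutive occurrences they admit no truly subcubic index. For unrestricted pairs the space is $\tilde O(g^2N)$, and neither exponent can be lowered.

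## 1 Introduction

A text index stores a string so that the occurrences of a pattern can be found without scanning it. For a single pattern, near-optimal query time is possible in space close to the compressed size of the text [7]. Many applications, however, ask for places where two patterns occur near each other.

Call $(q_1,q_2)$ a *pair* if $P_1$ occurs at $q_1$, $P_2$ occurs at $q_2$, and $q_1\le q_2$. Its *distance* is $q_2-q_1$. A pair with no other pair nested inside it is a *consecutive occurrence*, or *co-occurrence*.

Kopelowitz and Krauthgamer [14] studied finding the closest pair. Bille et al. [3] studied reporting all pairs with distance in a range $[a,b]$, which is known as gapped string indexing. The same question for co-occurrences was introduced by Bille, Gørtz, Pedersen and Steiner [5], following work of Navarro and Thankachan [15] on one pattern. Set disjointness reduces to each of the three two-pattern problems. Polylogarithmic query time is therefore believed to require almost $N^2$ space for a text of length $N$.

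Gawrychowski, Gourdel, Starikovskaya and Steiner [9] proposed to avoid this barrier through compression. For a straight-line program (SLP) of size $g$, their index occupies $O(g^5\log^5N)$ words. It reports the $\mathrm{occ}$ co-occurrences with distance in $[0,b]$ in $\tilde O(m+\mathrm{occ})$ time, where $m$ bounds the pattern lengths and $\tilde O$ hides factors polylogarithmic in $N$. This beats $N^2$ space only when $g<N^{2/5}$. They left open whether the space can be reduced, and what the complexity of general ranges is.

Our first result handles closest pairs and one-sided ranges in quadratic space. Below, $r=O(g\log^2N)$ is the number of runs in the Burrows–Wheeler transform of the text.

**Theorem 1.1.** *There is an index of $O(r^2\log^3N)=\tilde O(g^2)$ words that, given $P_1$ and $P_2$, spends $O(m\log\log N)$ time and then lists all pairs in non-decreasing order of distance, with delay $O(\log^2N)$.*

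A closest pair is a co-occurrence, so this index also decides whether a co-occurrence with distance at most $b$ exists. Reporting all such co-occurrences needs more work, because many pairs can surround the same one.

**Theorem 1.2.** *For an absolute constant $\varepsilon>0$, there is an index of $\tilde O(\min\{g^{3-\varepsilon},gN\})$ words that, given $P_1$, $P_2$ and $b$, reports all $\mathrm{occ}$ co-occurrences with distance at most $b$ in $O(m\log\log N)+\tilde O(1+\mathrm{occ})$ time.*

Thus any polynomial compression, $g\le N^{1-\Omega(1)}$, is enough to get below the $N^2$ barrier. Coppersmith's rectangular matrix multiplication [6] gives $\varepsilon=0.0008$. A recent preprint of Uznański, as stated in [17, Theorem 2], gives $\varepsilon=0.008$. The saving is small, but it separates one-sided from two-sided ranges under the following assumption.

**Conjecture ($k$-Set Disjointness).** *Fix $k\ge2$ and $\eta>0$. No data structure stores every family of sets of total size $M$ in $O(M^{k-\eta})$ words and decides in $\log^{O(1)}M$ time whether $k$ given sets share an element.*

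This is the polylogarithmic-time case of a conjecture of Goldstein et al. [10]; see also [4]. For $k=2$, their stronger trade-off has been refuted for some polynomial query times (see [17, Section 1.2], and [2] for related algorithms). To our knowledge, the form above remains open.

**Theorem 1.3.** *Assume the conjecture, and fix $\eta>0$ and $p>0$. The following are impossible with polylogarithmic query time, even for single-letter patterns:*

1. *deciding whether some pair has distance at most $b$, in space $\tilde O(g^{2-\eta})$;*
2. *deciding whether some co-occurrence has distance in $[a,b]$, or counting the co-occurrences with distance at most $b$, in space $\tilde O(g^{3-\eta})$;*
3. *deciding whether some pair has distance in $[a,b]$, in space $\tilde O(g^{2-\eta}N)$ or $\tilde O(g^pN^{1-\eta})$.*

Part 1 uses only $k=2$ and is essentially the bound of [5]. Part 2 uses only $k=3$. Part 3 is matched by Corollary 3.6. The table summarizes the space bounds for near-optimal query time.

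| Query | Upper bound | Conditional lower bound |
|---|---|---|
| Closest pair; all pairs in $[0,b]$ | $\tilde O(g^2)$ | $g^{2-o(1)}$ |
| Co-occurrences in $[0,b]$: decide | $\tilde O(g^2)$ | $g^{2-o(1)}$ |
| Co-occurrences in $[0,b]$: report | $\tilde O(\min\{g^{3-\varepsilon},gN\})$ | $g^{2-o(1)}$ |
| Co-occurrences in $[a,b]$: decide | not treated here | $g^{3-o(1)}$ |
| All pairs in $[a,b]$ | $\tilde O(g^2N)$ | $(g^2N)^{1-o(1)}$ |

We do not determine the exact exponent in the third row.

The index of [9] locates patterns relative to the productions of a grammar, and must analyse how they overlap and repeat. We work in the suffix array instead. We cut the text into $r$ segments and fix $O(r\log N)$ sets of positions. The occurrences of any pattern form a union of $O(\log N)$ shifted copies of these sets, and *no shift moves a position out of its segment*. Hence a shift never changes the order of two occurrences in different segments, and no analysis of overlaps or periods is needed.

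This reduces closest-pair queries to table lookups. It also reduces reporting to listing the small terms in an entry of a min-plus product. We solve the latter problem in subcubic space using the shared arrays that Smith [17] introduced for set intersection.

We use a word RAM with $\Theta(\log N)$-bit words and an integer alphabet of polynomial size. Space bounds refer to the stored index. Queries are deterministic and their time bounds are worst-case. We do not optimize construction time.

## 2 Preliminaries

Write $[n]=\{0,\dots,n-1\}$. Logarithms are binary. The text $S[0..N-1]$ ends with a unique smallest letter; appending it adds $O(1)$ productions. Patterns are non-empty and do not contain this letter. For a set $Q$ of integers, let
$$\mathrm{pred}(Q,p)=\max\{q\in Q:q<p\},\qquad \mathrm{succ}(Q,p)=\min\{q\in Q:q\ge p\}.$$
Our algorithms skip any candidate that involves an undefined value.

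A *pair* of two sets $Q_1,Q_2$ is an element $(q_1,q_2)\in Q_1\times Q_2$ with $q_1\le q_2$. Its *span* is $[q_1,q_2]$, and it is *$b$-close* if $q_2-q_1\le b$. As in [9], it is a *co-occurrence* if $Q_1\cap(q_1,q_2]$ and $Q_2\cap[q_1,q_2)$ are empty. Equivalently, its span is minimal under inclusion. This can be tested with one predecessor query and one successor query.

**Observation 2.1.** *The span of every pair contains the span of a co-occurrence. If the span of a co-occurrence contains $p$, then the co-occurrence is $(\mathrm{pred}(Q_1,p+1),\mathrm{succ}(Q_2,p))$.*

### 2.1 Suffix Arrays and Runs

Let $\mathrm{SA}$ be the suffix array of $S$ and $\mathrm{ISA}$ its inverse. We call indices of $\mathrm{SA}$ *rows*, and indices of $S$ *positions*. For an interval $I$ of rows, let $\mathrm{pos}(I)=\{\mathrm{SA}[i]:i\in I\}$. The occurrences of a pattern are $\mathrm{pos}(I)$ for some interval $I$.

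The Burrows–Wheeler transform lists the letters $S[(\mathrm{SA}[i]-1)\bmod N]$ in order of $i$. It consists of $r$ maximal runs of equal letters. The first row of a run is a *head*, and $\mathrm{SA}[e]$ is a *sample* if $e$ is a head. Row $0$ is a head. Position $0$ is a sample, because the last letter is unique.

Cutting the text just before each sample gives $r$ *segments*. We call $(q_1,q_2)$ *crossing* if the segment of $q_1$ precedes that of $q_2$, that is, if $(q_1,q_2]$ contains a sample.

Let $\mathrm{LF}(i)=\mathrm{ISA}[(\mathrm{SA}[i]-1)\bmod N]$. Prepending the same letter to two lexicographically adjacent suffixes keeps them adjacent, so
$$\mathrm{LF}(i)=\mathrm{LF}(i-1)+1\quad\text{whenever } i \text{ is not a head.}\tag{1}$$
For $\mathrm{ISA}[q]>0$, let $\phi(q)=\mathrm{SA}[\mathrm{ISA}[q]-1]$. By (1), $\phi(p-1)=\phi(p)-1$ whenever $p$ is not a sample. This gives the following.

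**Observation 2.2.** *If $q\le q'$ lie in one segment and $\mathrm{ISA}[q]>0$, then $\phi(p)=\phi(q)+p-q$ for all $p\in[q,q']$.*

**Fact 2.3 ([12, 16]).** *If $S$ has an SLP of size $g$, then $r=O(g\log^2N)$.*

**Fact 2.4 ([7]).** *A structure of $O(r\log N)$ words finds the interval of a length-$m$ pattern in $O(m\log\log N)$ time, and any entry of $\mathrm{SA}$ or $\mathrm{ISA}$ in $O(\log N)$ time.*

All our indexes include this structure and the sorted list of samples. A query stops immediately if one of its patterns does not occur.

### 2.2 Grammars and Attractors

An SLP is an acyclic grammar with one production per non-terminal, whose right-hand side is a letter or two non-terminals. Its size is the number of productions. An *attractor* of a string is a set of positions such that every substring has an occurrence containing one of them.

**Fact 2.5 ([13, 8]).** *A string of length $N$ with an attractor $\Gamma$ has an SLP of size $O(|\Gamma|\log^2N)$ and height $O(\log N)$.*

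## 3 Predecessor, successor, and closest occurrences

The structure of this section accepts arbitrary intervals of rows, whether or not they correspond to patterns.

**Theorem 3.1.** *A structure of $O(r^2\log^3N)$ words answers the following queries in $O(\log^2N)$ time:*

1. *given an interval $I$ and an integer $p$, return $\mathrm{pred}(\mathrm{pos}(I),p)$ and $\mathrm{succ}(\mathrm{pos}(I),p)$;*
2. *given intervals $I_1,I_2$, return a closest pair of $\mathrm{pos}(I_1),\mathrm{pos}(I_2)$, if there is a pair.*

We first derive Theorem 1.1 from it.

*Proof of Theorem 1.1.* Find the intervals $I_1,I_2$ of the patterns. Maintain a heap whose items partition the unreported pairs. There are two kinds of items:

- an interval $J\subseteq I_1$, representing all pairs whose first position is in $\mathrm{pos}(J)$;
- a pair $(q_1,q_2)$, representing all pairs $(q_1,q)$ with $q\ge q_2$.

Each item is keyed by the distance of its closest pair, which for an interval is found by Theorem 3.1. Items representing no pair are discarded. Initially the heap holds $I_1$.

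In each step, extract the minimum item and report its closest pair $(q_1,q_2)$. Insert $(q_1,\mathrm{succ}(\mathrm{pos}(I_2),q_2+1))$. If the extracted item was an interval $J$, also insert the two parts of $J\setminus\{\mathrm{ISA}[q_1]\}$. This preserves the partition and takes $O(\log^2N)$ time. ∎

### 3.1 Covering an interval by basic intervals

**Definition 3.2 (Sliding).** An interval $J$ *slides* to an interval $J'$ of the same length with *shift* $t\ge0$ if the following holds for every $d\in[|J|]$. The positions $\mathrm{SA}[\min J+d]$ and $\mathrm{SA}[\min J'+d]$ lie in the same segment, and the first exceeds the second by $t$.

Slides can be composed, in which case their shifts add. They can also be restricted to subintervals.

**Claim 3.3.** *Every non-empty interval slides to an interval containing a head.*

*Proof.* If $J$ contains no head, then $\mathrm{pos}(J)$ contains no sample, and by (1) $J$ slides to $\mathrm{LF}(J)$ with shift $1$. Repeat this step. The positions decrease and $0$ is a sample, so the process stops. ∎

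For a head $e$ and a level $0\le h\le\lceil\log N\rceil+2$, define the window
$$W(e,h)=[e-2^{h+1},e+2^{h+1}]\cap[N].$$
The next lemma uses pointers of the kind employed in [7] for suffix array access.

**Lemma 3.4.** *A structure of $O(r\log N)$ words supports the following query in $O(\log N)$ time. Given a level $j$ and a non-empty interval $J$ with $|J|\le2^j$, return a head $e$ and a slide of $J$ to a subinterval of $W(e,j)$.*

*Proof.* For $h\ge1$, the window $W(e,h)$ meets $O(1)$ intervals of the form $[i2^{h-1},(i+2)2^{h-1})\cap[N]$. For each of them, store the slide of Claim 3.3 and a head $e'$ in its image. The image has at most $2^h$ rows, so it lies in $W(e',h-1)$.

At the top level, $J$ lies in the window of the head $0$. Suppose its current image lies in $W(e,h)$ with $h>j$. It has at most $2^{h-1}$ rows, so one of the stored intervals contains it. Restricting the stored slide takes it into a window of level $h-1$ in constant time. ∎

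An interval $[i2^j,(i+1)2^j)$ is *basic* if it is contained in $W(e,j+2)$ for some head $e$. Each choice of $e$ and $j$ contributes $O(1)$ basic intervals, so their number is
$$n=O(r\log N).$$
We number them and store their numbers with the windows. Every row belongs to $O(\log N)$ basic intervals, at most one of each length.

**Lemma 3.5 (Cover).** *Given an interval $I$, one can compute in $O(\log^2N)$ time a list $\mathcal C(I)$ of $O(\log N)$ entries $(X,t)$, with $X$ basic and $0\le t<N$, such that:*

1. $\mathrm{pos}(I)=\bigcup_{(X,t)\in\mathcal C(I)}(\mathrm{pos}(X)+t)$;
2. *for each entry $(X,t)$ and each $p\in\mathrm{pos}(X)$, the positions $p$ and $p+t$ lie in the same segment.*

*Proof.* For each $j\ge0$ with $2^j\le|I|$, take the prefix and the suffix of $I$ of length $\min\{|I|,2^{j+2}\}$. Slide each into a window of level $j+2$. The image contains at most four intervals of the form $[i2^j,(i+1)2^j)$, and these are basic. Add them to the list together with the shift. Property 2 and the inclusion $\supseteq$ follow from the definition of sliding.

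For the other inclusion, let $x$ be the $d$-th row of $I$, counting from the nearer end and starting at $d=1$. Choose $j$ with $2^j\le d<2^{j+1}$. All rows within distance $2^j-1$ of $x$ belong to $I$, and they are among the $2^{j+2}$ rows nearest to that end. They are therefore slid together in round $j$. Their images include the whole aligned interval of length $2^j$ that contains the image of $x$. This interval was added to the list. ∎

Property 1 alone, together with Theorem 3.1(1), already handles general ranges if the space may depend on $N$.

**Corollary 3.6.** *An index of $\tilde O(g^2N)$ words reports all $\mathrm{occ}$ pairs with distance in $[a,b]$ in $\tilde O(m+\mathrm{occ})$ time, and decides whether one exists in $\tilde O(m)$ time.*

*Proof.* For all basic $X_1,X_2$, store the sorted difference set $\mathrm{pos}(X_2)-\mathrm{pos}(X_1)$, which has fewer than $2N$ elements. Two intervals have a pair with distance in $[a,b]$ exactly when, for some entries $(X_1,t_1)$ and $(X_2,t_2)$ of their covers, this set meets $[a+t_1-t_2,\,b+t_1-t_2]$.

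To report, halve $I_1$ recursively and discard the parts that fail this test. For each surviving position $q_1$, list its partners by successor queries starting from $q_1+a$. ∎

### 3.2 Proof of Theorem 3.1

**Predecessors and successors.** Call a row a *cut* if it is a head, the first row of a basic interval, or the row just after a basic interval. There are $O(r\log N)$ cuts. Colour each row by the last cut not exceeding it, so that every basic interval is a union of colour classes. Let $T$ be the string in which $T[q]$ is the colour of $\mathrm{ISA}[q]$.

The positions of the cuts form an attractor of $T$. To see this, choose an occurrence $T[q..q']$ of a given substring with $\mathrm{ISA}[q]$ minimal. Suppose it contains no position of a cut. Then $\phi$ preserves all its colours and, by Observation 2.2, translates it. This yields an occurrence starting in a smaller row, a contradiction.

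By Fact 2.5, $T$ has an SLP of size $O(r\log^3N)$ and height $O(\log N)$. Store it with the lengths of all expansions. For each non-terminal and each basic $X$, store a bit indicating whether the expansion contains a colour of $X$. These bits occupy $O(r^2\log^3N)$ words.

To find $\mathrm{succ}(\mathrm{pos}(X),p)$, write the part of $T$ from position $p$ onwards as a concatenation of $O(\log N)$ expansions. Take the first one whose bit is set and descend in it, preferring the left child whenever its bit is set. This takes $O(\log N)$ time. For a general interval, use
$$\mathrm{succ}(\mathrm{pos}(I),p)=\min_{(X,t)\in\mathcal C(I)}\bigl(\mathrm{succ}(\mathrm{pos}(X),p-t)+t\bigr).$$
Predecessors are symmetric.

**Closest pairs.** For all basic $X_1,X_2$, store a closest *crossing* pair of $\mathrm{pos}(X_1),\mathrm{pos}(X_2)$. This takes $O(n^2)$ words.

Let $Q_j=\mathrm{pos}(I_j)$, and consider entries $(X_j,t_j)\in\mathcal C(I_j)$ for $j=1,2$. By Lemma 3.5(2), an element $(p_1,p_2)$ of $\mathrm{pos}(X_1)\times\mathrm{pos}(X_2)$ is crossing exactly when $(p_1+t_1,p_2+t_2)$ is. All distances change by the same amount $t_2-t_1$. Thus $O(\log^2N)$ lookups give a closest crossing pair of $Q_1,Q_2$.

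Let $f_j=\mathrm{SA}[\min I_j]$. We return the best of this crossing pair and the two pairs
$$(f_1,\mathrm{succ}(Q_2,f_1)),\qquad(\mathrm{pred}(Q_1,f_2+1),f_2).$$

For correctness, take a closest pair $(q_1,q_2)$ with $\mathrm{ISA}[q_1]$ minimal. If it is crossing, or $q_1=f_1$, or $q_2=f_2$, then one of the three candidates has the same distance. Otherwise $\phi(q_1)\in Q_1$ and $\phi(q_2)\in Q_2$. By Observation 2.2 these form a pair of the same distance, contradicting the choice of $q_1$. ∎

## 4 Listing small sums in subcubic space

This section concerns arbitrary integer matrices, and $\tilde O$ hides factors polylogarithmic in $nU$.

**Theorem 4.1.** *There is a constant $\varepsilon>0$ such that two $n\times n$ matrices $L,R$ with entries in $\{0,\dots,U\}$ can be stored in $\tilde O(n^{3-\varepsilon})$ words to support the following query. Given $x,y,b$, list all $\mathrm{out}$ columns $s$ with $L[x,s]+R[y,s]\le b$, in $\tilde O(1+\mathrm{out})$ time.*

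Short answers will be stored explicitly. A long answer pays for a matrix multiplication, and this lets different queries share memory.

Call $\beta\le1/2$ *admissible* if a $w\times\lfloor w^\beta\rfloor$ matrix and a $\lfloor w^\beta\rfloor\times w$ matrix over $\mathbb F_2$ can be multiplied in $w^2\log^{O(1)}w$ time. By Coppersmith's algorithm [6], $0.17$ is admissible; see the exposition in [19]. Fix an admissible $\beta$ and an integer $z\ge10$ such that
$$\gamma=\frac{\beta-2\log(1+1/z)}{z-1}>0.$$

The following lemma recasts Smith's shared array [17, Sections 3 and 5] in the form we need. It is proved in Appendix A.

**Lemma 4.2.** *Let $u_{x,j},v_{y,j}\in\mathbb F_2^D$ for $x,y\in[n]$ and $j\in[\ell]$, where $\sqrt n\le\ell\le n$. Let $H$ be a positive integer with $4HD\le n^\gamma$. There is a structure of $O(n^2\ell/H)$ words that, given $x$ and $y$, returns all $\ell$ inner products $\langle u_{x,j},v_{y,j}\rangle$ in $\tilde O(\ell)$ time.*

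We prove Theorem 4.1 for every $\varepsilon<\gamma/3$. The choice $\beta=0.17$, $z=32$ gives $\gamma>0.0026$, which allows $\varepsilon=0.0008$. Uznański's theorem [17, Theorem 2] makes every $\beta<1/2$ admissible. Then $\beta=0.499$, $z=10$ gives $\gamma>0.0248$, which allows $\varepsilon=0.008$.

*Proof of Theorem 4.1.* Put $K=n^\varepsilon$ and store $L$ and $R$. We may assume that $n$ exceeds a sufficiently large constant power of $\log(nU)$, since otherwise scanning all columns takes $\tilde O(1)$ time. We may also assume $0\le b\le2U$.

**Short answers.** For each $x,y$, store the $\lceil n/K\rceil$ columns with the smallest sums, in sorted order. This takes $O(n^3/K)$ words. A query scans its list and finishes if it meets a sum greater than $b$. From now on, therefore, $\mathrm{out}\ge n/K$.

**From inequalities to equalities.** We use a standard scaling argument; compare [18]. For $h\ge0$, let
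$$\sigma_h(s)=\lfloor L[x,s]/2^h\rfloor+\lfloor R[y,s]/2^h\rfloor,\qquad \Delta_h(s)=\lfloor b/2^h\rfloor-\sigma_h(s).$$
We claim that $s$ belongs to the answer exactly when $\Delta_0(s)\in\{0,1\}$ or $\Delta_h(s)\in\{2,3\}$ for some $h$.

By definition, $s$ belongs to the answer exactly when $\Delta_0(s)\ge0$. If $\Delta_h(s)\ge2$ for some $h$, then
$$L[x,s]+R[y,s]<2^h(\sigma_h(s)+2)\le b.$$
Conversely, suppose $\Delta_0(s)\ge2$. Since $\Delta_h(s)\le0$ when $2^h>b$, there is a largest $h$ with $\Delta_h(s)\ge2$. For this $h$ we have $\Delta_h(s)\le2\Delta_{h+1}(s)+1\le3$, which proves the claim.

The answer is thus a union of $O(\log(2U))$ sets of the form $E=\{s:\sigma_h(s)=c\}$, where $0\le c\le2U$. Each has size at most $\mathrm{out}$. It suffices to list a superset of each in $\tilde O(\mathrm{out})$ time. We can then test the candidates directly and remove duplicates by sorting.

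**From equalities to congruences.** For a prime $p$, let $E_p=\{s:\sigma_h(s)\equiv c\pmod p\}\supseteq E$. Choose $p$ uniformly among the first $\lceil2K\log(2U)\rceil$ primes, so that $p=\tilde O(K)$.

A non-zero integer of absolute value at most $2U$ has at most $\log(2U)$ prime divisors. Hence the expected size of $E_p\setminus E$ is at most $n/(2K)$, and $|E_p\setminus E|\le n/K$ with probability at least $1/2$. By a union bound, we can fix $O(\log(nU))$ primes so that, for every $x,y,h,c$, one of them satisfies this inequality.

Store $|E_p|$ for each fixed prime, each residue $c$, and all $x,y,h$. This takes $\tilde O(n^2K)$ words. A query selects the prime minimizing $|E_p|$, and so $|E_p|\le2\,\mathrm{out}$.

**From congruences to inner products.** We isolate columns in buckets, as in invertible Bloom lookup tables [11]. For a power of two $\kappa\le K$, randomly permute the columns and cut them into $\lceil n/\kappa\rceil$ buckets of size at most $\kappa$.

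Say that $\kappa$ *suits* $E_p$ if $\kappa=1$ or $2\kappa|E_p|\le n$. In that case, a given member of $E_p$ shares its bucket with another member with probability at most $|E_p|(\kappa-1)/(n-1)\le1/2$. We can therefore fix $O(\log(nU))$ partitions for each $\kappa$ so that every member of every suited set $E_p$ is isolated in one of them.

A query selects the largest $\kappa$ that suits $E_p$. Then $n/\kappa=O(|E_p|+n/K)=O(\mathrm{out})$. For each bucket $B$ of each partition, it computes the bitwise XOR of the column numbers in $B\cap E_p$. These $\tilde O(\mathrm{out})$ values include every member of $E_p$.

Bit $i$ of this XOR equals, over $\mathbb F_2$,
$$\sum_{s\in B}\ \sum_{d\in[p]}\Bigl(\mathrm{bit}_i(s)\cdot\mathbf 1\bigl[\lfloor L[x,s]/2^h\rfloor\equiv d\bigr]\Bigr)\cdot\mathbf 1\bigl[\lfloor R[y,s]/2^h\rfloor\equiv c-d\bigr],$$
where the congruences are modulo $p$. This is an inner product of dimension at most $D=\kappa p$, in which one vector does not depend on $y$ and the other does not depend on $x$.

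Apply Lemma 4.2 for each choice of $h$, $p$, the residue $c$, $\kappa$, the partition, and $i$. Let $j$ range over the $\ell=\lceil n/\kappa\rceil$ buckets, and set $H=\lceil K^2/\kappa\rceil$. The lemma applies because $\ell\ge n/K\ge\sqrt n$ and $4HD=\tilde O(K^3)\le n^\gamma$.

There are $\tilde O(K)$ structures, each of $O(n^2\ell/H)=O(n^3/K^2)$ words. The total space is therefore $\tilde O(n^3/K)$. A query uses $\tilde O(1)$ of them, each for $\tilde O(n/\kappa)=\tilde O(\mathrm{out})$ time. ∎

## 5 Reporting Close Co-occurrences

We now prove Theorem 1.2. Let $I_1,I_2$ be the intervals of the patterns, let $Q_j=\mathrm{pos}(I_j)$, and assume $b<N$. The query first finds a subset of the answer using Theorem 4.1. It then generates the rest by stepping through the suffix array, much as the index of [7] does for one pattern.

### 5.1 Combinatorial observations

The *seeds* of the query are the at most four positions $\mathrm{SA}[i]$ with
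$$i\in\{\min I_1,\ \max I_1+1,\ \min I_2,\ \max I_2+1\}\cap[N].$$
A co-occurrence is *primary* if it is crossing or its span contains a seed. Otherwise it is *secondary*.

**Claim 5.1.** *If $(q_1,q_2)$ is a secondary co-occurrence, then $(\phi(q_1),\phi(q_2))$ is a co-occurrence with the same distance.*

*Proof.* The span lies in one segment, and $\mathrm{ISA}[q_1]>\min I_1\ge0$. By Observation 2.2, $\phi$ translates the span. No position $p$ in the span is a seed, so $p\in Q_j$ exactly when $\phi(p)\in Q_j$, for $j=1,2$. The translation therefore preserves the definition of a co-occurrence. ∎

Applying $\phi$ decreases both rows by one. Hence the co-occurrences split into disjoint *chains*
$$(\mathrm{SA}[i_1],\mathrm{SA}[i_2]),\ (\mathrm{SA}[i_1+1],\mathrm{SA}[i_2+1]),\ \dots$$
in which the first member is primary, the others are secondary, and all have the same distance. This is a discrete form of the classical decomposition of an interval exchange into first-return towers.

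A crossing co-occurrence may span many samples, and we cannot afford to find it at each of them. Arrange the samples in a balanced binary search tree. Give the root the *scope* $[0,N)$. A sample $s$ with scope $[\lambda,\rho)$ gives the scope $[\lambda,s)$ to its left child and $[s,\rho)$ to its right child. Every scope is a union of segments, and scopes at the same depth are disjoint.

**Claim 5.2.** *For each crossing pair $(q_1,q_2)$, some sample $s\in(q_1,q_2]$ has a scope containing $[q_1,q_2]$. Moreover, only $O(\mathrm{occ}\log N)$ samples have a scope that contains the span of a $b$-close pair.*

*Proof.* Start at the root. Move right if the current sample is at most $q_1$, and left if it exceeds $q_2$. The scope continues to contain $[q_1,q_2]$, and the subtree continues to contain all samples in $(q_1,q_2]$. The walk therefore stops at one of these samples.

By Observation 2.1, a scope containing a $b$-close pair also contains a $b$-close co-occurrence. Hence there are at most $\mathrm{occ}$ such scopes at each depth. ∎

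### 5.2 Index

The first component is the structure of Theorem 3.1. For the second, let $X$ be basic, let $s$ be a sample, and define
$$L[X,s]=s-\mathrm{pred}(\mathrm{pos}(X),s),\qquad R[X,s]=\mathrm{succ}(\mathrm{pos}(X),s)-s.$$
An entry is $\infty$ if the predecessor or successor is undefined or lies outside the scope of $s$.

Given $X_1$, $X_2$ and a threshold below $2N$, we need to list the samples $s$ for which $L[X_1,s]+R[X_2,s]$ is at most the threshold. We use the smaller of two structures.

- Encode $\infty$ as $2N$, pad the matrices to square ones with this value, and apply Theorem 4.1. This takes $\tilde O(r^{3-\varepsilon})$ words.
- For all $X_1,X_2$, store the samples with a finite sum, sorted by that sum. Each position lies in $O(\log N)$ scopes and in $O(\log N)$ sets $\mathrm{pos}(X)$. Thus $L$ has $O(N\log^2N)$ finite entries, and the lists take $O(nN\log^2N)=\tilde O(rN)$ words.

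Both answer a query in time $\tilde O(1+\mathrm{out})$. By Fact 2.3 and $r\le N$, the whole index occupies $\tilde O(\min\{g^{3-\varepsilon},gN\})$ words.

### 5.3 Query

After computing $I_1$, $I_2$ and their covers, the algorithm has three steps.

1. For all $(X_1,t_1)\in\mathcal C(I_1)$ and $(X_2,t_2)\in\mathcal C(I_2)$, list the samples $s$ with
$$L[X_1,s]+R[X_2,s]\le b+t_1-t_2.\tag{2}$$
2. For each listed sample and each seed, find the co-occurrence whose span contains it, if there is one, using Observation 2.1. Keep those that are primary and $b$-close, and remove duplicates.
3. Report the chain of each kept co-occurrence. To do so, increment both rows for as long as the result is a secondary co-occurrence.

**Correctness.** It suffices to show that Step 2 finds every primary $b$-close co-occurrence $(q_1,q_2)$. This is immediate if its span contains a seed.

Otherwise it is crossing. Let $s$ be the sample given by Claim 5.2. By Lemma 3.5, $q_j=p_j+t_j$ for some $(X_j,t_j)\in\mathcal C(I_j)$ and some $p_j\in\mathrm{pos}(X_j)$ in the same segment as $q_j$. Therefore $p_1<s\le p_2$, and both positions lie in the scope of $s$. It follows that
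$$L[X_1,s]+R[X_2,s]\le p_2-p_1\le b+t_1-t_2.$$
So $s$ is listed, and Step 2 finds $(q_1,q_2)$.

**Time.** Suppose $s$ satisfies (2). The positions $s-L[X_1,s]$ and $s+R[X_2,s]$ lie in its scope, the first before $s$ and the second at or after $s$. Adding $t_1$ and $t_2$ respectively keeps them in their segments. This gives a $b$-close pair of $Q_1,Q_2$ inside the scope of $s$.

By Claim 5.2, each of the $O(\log^2N)$ queries in Step 1 therefore returns $O(\mathrm{occ}\log N)$ samples. Each test in Steps 2 and 3 takes $O(\log^2N)$ time by Theorem 3.1, and each chain causes only one failed test. The total is $O(m\log\log N)+\tilde O(1+\mathrm{occ})$, which proves Theorem 1.2. ∎

## 6 Lower bounds

We prove Theorem 1.3. The reductions start from the one-block-per-element encoding of [14, 5]. Part 3 also generates product sets by small grammars, in the spirit of [1].

Consider an instance of $k$-Set Disjointness of total size $M$. Number its sets $V_0,\dots,V_{M-1}$, adding or removing empty sets as necessary. Fix a constant $0<\zeta<1$, and call an element *light* if it belongs to at most $M^{1-\zeta}$ sets.

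At most $M\cdot M^{(1-\zeta)(k-1)}\le M^{k-\zeta}$ tuples of $k$ sets share a light element. We store these tuples in a sorted list. There are at most $M^\zeta$ other elements, and below $e$ ranges over them. To contradict the conjecture, it suffices to handle these elements in $M^{k-\Omega(1)}$ space and polylogarithmic time.

**Part 1.** Let $k=2$. Define strings $B_e,C_e$ of length $M$ as follows. If $e\in V_x$, put $B_e[x]=\mathtt a_x$ and $C_e[x]=\mathtt b_x$. All other letters are $\#$. The text is
$$\prod_e B_e\,C_e\,\#^{2M}.$$
It has an SLP of size $O(M^{1+\zeta})$. The letters $\mathtt a_x,\mathtt b_y$ have a pair with distance at most $2M$ exactly when some $e$ lies in $V_x\cap V_y$. For small enough $\zeta$, an index of size $\tilde O(g^{2-\eta})$ contradicts the conjecture.

**Part 2.** Let $k=3$. The grammar can reuse the same blocks with different gaps, so the distance can name a third set. Take
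$$\prod_e\ \prod_{z:\,e\in V_z}B_e\,\#^{z}\,C_e\,\#^{3M}.$$
The blocks, the strings $\#^z$ for $z\le3M$, and the outer concatenation need $O(M^{1+\zeta})$ productions in total.

Within the factor for $(e,z)$, each of $\mathtt a_x$ and $\mathtt b_y$ occurs at most once. If both occur, they form a co-occurrence with distance $M+z+y-x<3M$. Pairs from different factors have distance greater than $3M$.

Thus $\mathtt a_x,\mathtt b_y$ have a co-occurrence with distance exactly $M+z+y-x$ if and only if some $e$ lies in $V_x\cap V_y\cap V_z$. One two-sided query decides this, and so does the difference of two one-sided counts. For small enough $\zeta$, space $\tilde O(g^{3-\eta})$ contradicts the conjecture.

**Part 3.** Fix integers $h\ge1$ and $c\ge2h$. Put $k=2h+c$, $G=M^h$, $F=M^c$ and $\zeta=1/2$. We write integers in base $M$ with leading zeros, and call a digit $x$ *good for $e$* if $e\in V_x$. Redefine $B_e$ to have length $F$ and $C_e$ to have length $G^2$, with

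- $B_e[i]=\mathtt a_{i\bmod G}$ if all $c$ digits of $i$ are good for $e$;
- $C_e[i]=\mathtt b_{\lfloor i/G\rfloor}$ if all $2h$ digits of $i$ are good for $e$.

All other letters are $\#$. The text is $\prod_e\mathrm{rev}(B_e)\,C_e\,\#^{2F}$, where $\mathrm{rev}$ denotes reversal.

To generate $B_e$, write out the string of length $G$ determined by the lowest $h$ digits. For each further digit, concatenate $M$ strings, each equal to the previous string or to a run of $\#$ of the same length. Each of the $G$ length-$G$ parts of $C_e$ is generated by the same recursion, starting from a single letter. Hence each element costs $O(M^{h+1})$ productions, and
$$g=O(M^{h+2}),\qquad N=O(M^{c+1}).$$

The letter $\mathtt a_x$ can appear in $B_e$ only at indices $x+G\lambda$. The letter $\mathtt b_y$ can appear in $C_e$ only at indices $Gy+\mu$ with $\mu<G$. The distance between two such letters in the text is $1+x+Gy+(G\lambda+\mu)$.

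Given $x,y\in[G]$ and $d\in[F]$, ask for a pair of $\mathtt a_x,\mathtt b_y$ with distance exactly $1+x+Gy+d$. This value is below $2F$, so the pair must come from one element $e$. It also determines $\lambda$ and $\mu$ through $d=G\lambda+\mu$. Such a pair therefore exists exactly when some $e$ belongs to all $k$ sets named by the digits of $x$, $y$ and $d$.

We may assume $\eta<1$. For space $\tilde O(g^{2-\eta}N)$, take $h>6/\eta$ and $c=2h$. The exponent of $M$ is then at most $k+5-h\eta<k-1$. For space $\tilde O(g^pN^{1-\eta})$, take $h=1$ and $c\ge\max\{2,3p/\eta\}$. The exponent is then $3p+(c+1)(1-\eta)<c+1=k-1$. Both contradict the conjecture. ∎

## A Proofs omitted from Section 4

*Proof of Lemma 4.2.* The addressing scheme and the cancellation of low-rank terms follow Smith [17].

Let $w=2^d$ be the least power of two with $w^{z-1}\ge n$. By adding zero vectors, let $x$ and $y$ range over $w^{z-1}=O(n)$ values. Put $\rho=(1+1/z)^{2d}$. The hypothesis $4HD\le n^\gamma$ gives
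$$4HD\rho\le w^\beta.\tag{3}$$

In particular, $H\le\sqrt w$. Since $z\ge10$, we get $Hw^2=O(\sqrt n)=O(\ell)$. Split $[\ell]$ into $O(\ell/(Hw^2))$ groups of size $Hw^2$, padding the last one. It suffices to store one group in $O(n^2w^2)$ words and to answer for it in $\tilde O(Hw^2)$ time. Index its members by triples $(\lambda,i,i')\in[H]\times[w]\times[w]$, and call $\lambda$ the *layer*.

**Addresses.** An *address* consists of $d$ blocks of $z$ bits. A word $f\in[z]^d$ selects one bit in each block. For an address $\xi$, the selected bits form a number $\mathrm{loc}_f(\xi)\in[w]$, and the other bits form $\mathrm{id}_f(\xi)\in[w^{z-1}]$. The map $\xi\mapsto(\mathrm{id}_f(\xi),\mathrm{loc}_f(\xi))$ is a bijection.

Each layer $\lambda$ receives two words $f_\lambda,f'_\lambda$. Let $\mathrm{agr}(\lambda,\mu)$ be the number of places at which the concatenations $f_\lambda f'_\lambda$ and $f_\mu f'_\mu$ agree. We can choose the words so that
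$$\sum_{\mu\ne\lambda}2^{\mathrm{agr}(\lambda,\mu)}\le4H\rho\quad\text{for every layer }\lambda.\tag{4}$$

Indeed, draw $2H$ candidates independently and uniformly. Each term has expectation $\rho$, so for some outcome the $2H$ sums total at most $4H^2\rho$. At least $H$ of the sums are then at most $4H\rho$. Keep $H$ such candidates.

**The shared matrix.** For each layer, define a matrix $Z_\lambda$ indexed by pairs of addresses:
$$Z_\lambda[\xi,\xi']=\langle u_{x,(\lambda,i,i')},\,v_{y,(\lambda,i,i')}\rangle,$$
where $f_\lambda$ splits $\xi$ into $(x,i)$ and $f'_\lambda$ splits $\xi'$ into $(y,i')$. We store the sum $Z=\sum_\lambda Z_\lambda$ over $\mathbb F_2$, which has $w^{2z}=O(n^2w^2)$ entries.

The *view* of $(\lambda,x,y)$ is the $w\times w$ submatrix given by $\mathrm{id}_{f_\lambda}(\xi)=x$ and $\mathrm{id}_{f'_\lambda}(\xi')=y$. On this view, $Z_\lambda$ consists exactly of the answers to the query $(x,y)$ in layer $\lambda$.

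**Removing the other layers.** Fix $\mu\ne\lambda$. Within the view, only the bits selected by layer $\lambda$ vary. Hence the values of $\mathrm{loc}_{f_\mu}(\xi)$ and $\mathrm{loc}_{f'_\mu}(\xi')$ divide the view into $2^{\mathrm{agr}(\lambda,\mu)}$ submatrices.

On each of these, the triple $(\mu,i,i')$ is constant. An entry of $Z_\mu$ is then the inner product of a vector determined by $\xi$ and a vector determined by $\xi'$, so the submatrix has rank at most $D$. By subadditivity of rank, (4) and (3), the restriction of $Z-Z_\lambda$ to the view has rank at most $4HD\rho\le w^\beta$.

For every $(\lambda,x,y)$, store this restriction as a product of a $w\times\lfloor w^\beta\rfloor$ matrix and a $\lfloor w^\beta\rfloor\times w$ matrix. The factors take $O(n^2Hw^{1+\beta})=O(n^2w^2)$ words, because $H\le\sqrt w$ and $\beta\le1/2$.

For each layer, a query reads its view of $Z$, multiplies the two stored factors, and subtracts the product. Since $\beta$ is admissible, this takes $\tilde O(w^2)$ time per layer. ∎
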